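\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{Generalized Spectral Characterization of Graphs:\\
A Short Proof of the Square-free Criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs have the same \textit{generalized spectrum} if they are
cospectral and so are their complements. When the walk-matrix $W$ of one
of them is non-singular, their adjacency matrices are conjugate by a
rational orthogonal matrix $Q$ that fixes the all-one vector. Wang proved
in 2013 that an odd prime dividing $\det W$ exactly once cannot divide the
least common denominator $\ell$ of the entries of $Q$. We give a half-page
proof of the stronger statement that $\ell^2$ always divides $\det W$. It
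uses only the spectral theorem and the adjugate matrix. A few more lines
show that $\ell^2$ divides the product of the last two elementary divisors
of $W$, which confirms a conjecture of Wang, Luo and Wang.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. The \textit{spectrum} of a
graph $G$ is the multiset of eigenvalues of its adjacency matrix $A$, and
its \textit{generalized spectrum} is the pair formed by the spectra of $G$
and of its complement. We call $G$ \textit{determined by its generalized
spectrum} (DGS) if, up to isomorphism, no other graph has the same pair.
The survey \cite{DH} describes the background of such questions.

Wang and Xu \cite{WX} turned the DGS property into a question about the
least common denominator $\ell$, called the level, of certain rational
orthogonal matrices. They related $\ell$ to the walk-matrix $W$ of $G$.
The main theorem of Wang \cite{W13} (Theorem 3.1 in the arXiv version)
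states that
\begin{equation}\label{wang}
\text{if $p$ is an odd prime, $p\mid\det W$ and $p^2\nmid\det W$, then
$p\nmid\ell$.}
\end{equation}
This is the odd part of his square-free criterion for DGS graphs, which he
completed in \cite{W17}.

Several proofs of (\ref{wang}) are known. The original one lifts a null
vector of $W^T$ from modulus $p$ to modulus $p^2$, in two cases according
to the rank of $A-\lambda_0I$ modulo $p$ for a certain eigenvalue
$\lambda_0$. Qiu, Wang and Zhang \cite{QWZ} found a shorter route. They add
a suitable multiple of the all-one matrix to the adjacency matrices of both
graphs, show that the two walk-matrices then have the same null space
modulo $p$, and use this to divide a column by $p$. Van Werde \cite{VW}
streamlined their proof and extended it to symmetric integral matrices.
Related arguments through invariant subspaces modulo $p$ appear in
\cite{WWZ,GWW}. Xiang \cite{X} recovers (\ref{wang}) from a local theory of
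lattices. He identifies the discriminant module of $W\mathbb{Z}^n$ with a
finite ring and compares ideals in its local components. Finally, Wang, Luo
and Wang \cite{WLW} worked over $\mathbb{Z}/p^k\mathbb{Z}$ to show that
$p^k\mid\ell$ implies $p^{2k}\mid\det W$, provided that $p$ is odd and $W$
has corank one modulo $p$. They conjectured that the rank condition is
unnecessary, and that $\det W$ can be replaced by the product of the last
two elementary divisors of $W$.

Each of these arguments works one prime at a time. In this paper we prove
directly that $\ell^2\mid\det W$, without choosing a prime. The proof needs
no congruences, rank computations, lattices or case distinctions. Its last
step, replacing a column of $W$ so that both walk-matrices stay integral,
is taken from \cite{QWZ}. The new ingredient is an explicit formula for
the replacement column, whose integrality follows from a symmetry of
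$\adj(tI-A)$.

Section 2 fixes the notation, and Section 3 contains the whole proof of
(\ref{wang}). The next two sections are supplements: Section 4 proves the
conjecture of \cite{WLW}, and Section 5 treats $p=2$ and recovers the full
square-free criterion. Section 6 closes with a question.

\section{Preliminaries}

Let $G$ be a graph on $n$ vertices with adjacency matrix $A$. We write $e$
for the all-one vector and $e_1,\dots,e_n$ for the standard basis of
$\mathbb{R}^n$. The \textit{walk-matrix} of $G$ is
$$W=[e,Ae,\dots,A^{n-1}e],$$
and $\mathcal{G}_n$ is the set of graphs on $n$ vertices with
$\det W\neq0$. Let $\mathcal{Q}_G$ be the set of rational orthogonal
matrices $Q$ such that $Qe=e$ and $B=Q^TAQ$ is the adjacency matrix of a
graph. The \textit{level} $\ell$ of $Q$ is the least common multiple of the
denominators of its entries, written in lowest terms. If $\ell=1$, then $Q$
is a signed permutation matrix fixing $e$, hence a permutation matrix.

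The following result explains the interest in $\mathcal{Q}_G$. We use it
only in Corollary \ref{dgs}.

\begin{theorem}[Wang and Xu \cite{WX}; see also \cite{JN}]\label{wx}
A graph $G\in\mathcal{G}_n$ is DGS if and only if every member of
$\mathcal{Q}_G$ is a permutation matrix.
\end{theorem}

Let $Q\in\mathcal{Q}_G$ and $B=Q^TAQ$. Since $Q^T=Q^{-1}$, we have
$$Q^Te=e,\qquad Q^Tg(A)Q=g(B),\qquad Q^T\adj(tI-A)\,Q=\adj(tI-B)$$
for every polynomial $g$, where $\adj$ denotes the adjugate matrix. In
particular, $Q^TA^ke=B^ke$ is integral for all $k\geq0$.

\section{A short proof of the exclusion criterion}

We prove (\ref{wang}) in the following stronger form.

\begin{theorem}\label{main}
Let $G\in\mathcal{G}_n$ and let $Q\in\mathcal{Q}_G$ have level $\ell$. Then
$\ell^2\mid\det W$. In particular, a prime $p$ with $p^2\nmid\det W$ does
not divide $\ell$.
\end{theorem}

The proof rests on two lemmas. For $x,y\in\mathbb{R}^n$, define the
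polynomial
$$f_{x,y}(t)=x^T\adj(tI-A)\,y.$$

\begin{lemma}\label{sym}
We have $f_{x,y}(t)=(x^Ty)\,t^{n-1}+(\text{terms of lower degree})$, and
the vector $f_{x,y}(A)\,z$ is a symmetric function of
$x,y,z\in\mathbb{R}^n$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $v_1,\dots,v_n$ with $Av_k=\lambda_kv_k$, and put
$\phi_k(t)=\prod_{m\neq k}(t-\lambda_m)$. In this basis $tI-A$ is diagonal,
and its adjugate is $\diag(\phi_1,\dots,\phi_n)$. Hence
$$f_{x,y}(t)=\sum_k(v_k^Tx)(v_k^Ty)\,\phi_k(t),$$
which gives the first claim. As $\phi_k(\lambda_m)=0$ for $m\neq k$, we
have $\phi_k(A)=\phi_k(\lambda_k)v_kv_k^T$. Therefore
$$f_{x,y}(A)\,z=\sum_k\phi_k(\lambda_k)\,(v_k^Tx)(v_k^Ty)(v_k^Tz)\,v_k,$$
which is symmetric in $x,y,z$.
\end{proof}

\begin{lemma}\label{col}
For each entry $q$ of $Q\in\mathcal{Q}_G$, there is a vector
$$u=qA^{n-1}e+(\text{a linear combination of }e,Ae,\dots,A^{n-2}e)$$
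such that both $u$ and $Q^Tu$ are integral.
\end{lemma}

\begin{proof}
Write $q=x^Ty$ with $x=e_i$ and $y=Qe_j$. By Lemma \ref{sym}, the vector
$u=f_{x,y}(A)\,e$ has the stated form, and
$$u=f_{e,y}(A)\,x=f_{e,y}(A)\,e_i,\qquad
Q^Tu=Q^Tf_{x,e}(A)\,y=f_{x,e}(B)\,e_j.$$
These vectors are integral, because the polynomials
$$f_{e,y}(t)=e^T\adj(tI-B)\,e_j\quad\text{and}\quad
f_{x,e}(t)=e_i^T\adj(tI-A)\,e$$
have integer coefficients.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $q$ be an entry of $Q$, take $u$ from Lemma \ref{col}, and put
$X=[e,Ae,\dots,A^{n-2}e,u]$. Then $X$ and $Q^TX$ are integral, and
$\det X=q\det W$. So the matrix
\begin{equation}\label{cramer}
(Q^TX)\adj X=(\det X)\,Q^T
\end{equation}
is integral, and one of its entries is $q^2\det W$. Thus the square of the
denominator of $q$ divides $\det W$. Since this holds for every entry $q$,
we get $\ell^2\mid\det W$.
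\end{proof}

We add two remarks.

i) The exponent $2$ cannot be increased. Wang \cite{W13} gives a graph with
$|\det W|=2^6\cdot3^2\cdot157\cdot1361\cdot2237$ and $\ell=3$, and
\cite[Example 1]{WLW} has $|\det W|=2^5\cdot3^4\cdot19$ and $\ell=9$.

ii) The proof uses only that $Q$ is orthogonal, $A$ is symmetric, and $A$,
$Q^TAQ$, $e$, $Q^Te$ are integral. (In the formula for $f_{e,y}$, replace
$e$ by $Q^Te$ on the right-hand side.) It therefore also proves the matrix
version of (\ref{wang}) in \cite[Proposition 2.11]{VW}. This setting has
examples small enough to follow by hand. Take
$$A=\begin{pmatrix}-4&3\\3&4\end{pmatrix},\quad
Q=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix},\quad
Q^TAQ=\begin{pmatrix}4&3\\3&-4\end{pmatrix},$$
with $(2,1)^T$ in place of $e$. For $i=j=1$ we find $f_{x,y}(t)=3t/5$,
$u=(-3,6)^T$ and $Q^Tu=(3,6)^T$. Here $\det W=25=\ell^2$.

\section{A refinement by elementary divisors}

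Write $W=USV$, where $U$ and $V$ are unimodular and
$S=\diag(d_1,\dots,d_n)$ is the Smith Normal Form of $W$, so that
$d_1\mid d_2\mid\cdots\mid d_n$. The same vector $u$ gives a sharper bound.

\begin{theorem}\label{snf}
Let $n\geq2$, let $G\in\mathcal{G}_n$, and let $Q\in\mathcal{Q}_G$ have
level $\ell$. Then $\ell^2\mid d_{n-1}d_n$.
\end{theorem}

\begin{proof}
Let $q=e_i^TQe_j$, and take $u$ from Lemma \ref{col}. The last coordinate
of $W^{-1}u$ is $q$. Let $R$ be the integral $2\times n$ matrix with rows
$e_n^T$ and $e_j^TQ^TW$, and let $C=[u,e_i]$, which is also integral. Then
$$RW^{-1}C=\begin{pmatrix}q&(W^{-1})_{ni}\\(Q^Tu)_j&q\end{pmatrix}.$$
On the other hand, $RW^{-1}C=(RV^{-1})S^{-1}(U^{-1}C)$. By the
Cauchy--Binet formula, its determinant is an integer combination of the
numbers $1/(d_ad_b)$ with $a<b$, and each such $d_ad_b$ divides
$d_{n-1}d_n$. Hence
$$d_{n-1}d_n\left(q^2-(W^{-1})_{ni}\,(Q^Tu)_j\right)\in\mathbb{Z}.$$
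Since $d_nW^{-1}$ and $Q^Tu$ are integral, $d_{n-1}d_nq^2$ is an integer.
This holds for every entry $q$, so $\ell^2\mid d_{n-1}d_n$.
\end{proof}

Let $L(G)$ be the least common multiple of the levels of all
$Q\in\mathcal{Q}_G$. Theorem \ref{snf} gives $L(G)^2\mid d_{n-1}d_n$. At the
odd primes, this is the conjecture stated at the end of \cite{WLW}. The
factor $d_{n-1}$ is needed, since \cite[Example 2]{WWZ} has
$d_{n-1}=d_n=30$ and $\ell=3$.

\section{The case $p=2$}

The determinant of $W$ is always divisible by $2^{\lfloor n/2\rfloor}$
\cite{W13}, so Theorem \ref{main} says little about $p=2$. We can remove
most of this factor by combining Lemma \ref{col} with the next lemma. The
lemma is due to Wang \cite{W17}, and its use for halving columns of $W$
follows \cite{QWZ}. We include a proof.

\begin{lemma}[Wang \cite{W17}]\label{two}
Let $Q\in\mathcal{Q}_G$ and $B=Q^TAQ$. There is a monic
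$\psi\in\mathbb{Z}[t]$ of degree $r=\lceil n/2\rceil$ with
$\psi(A)e\equiv\psi(B)e\equiv0\pmod2$.
\end{lemma}

\begin{proof}
Choose a skew-symmetric integral matrix $K\equiv A\pmod2$. Transposing
gives $\det(tI-K)=\det(tI+K)$, so this polynomial contains only powers
$t^m$ with $m\equiv n\pmod 2$. Hence $t^{2r-n}\det(tI-K)=\psi(t^2)$ for a
monic $\psi\in\mathbb{Z}[t]$ of degree $r$, and
$$t^{2r-n}\det(tI-A)\equiv\psi(t)^2\pmod2.$$
The matrices $A$ and $B$ have the same characteristic polynomial. By the
Cayley--Hamilton theorem, $M^2\equiv0\pmod2$ for both $M=\psi(A)$ and
$M=\psi(B)$. As $M$ is symmetric,
$(Me)_i\equiv\sum_jM_{ij}^2=(M^2)_{ii}\equiv0\pmod2$.
\end{proof}

\begin{theorem}\label{all}
Let $n\geq2$, let $G\in\mathcal{G}_n$, and let $Q\in\mathcal{Q}_G$ have
level $\ell$. Then $D=2^{1-\lfloor n/2\rfloor}\det W$ is an integer, and
$\ell^2\mid D$.
\end{theorem}

\begin{proof}
Let $q$, $u$ and $X$ be as in the proof of Theorem \ref{main}. For
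$r\leq k\leq n-2$, replace the column $A^ke$ of $X$ by
$\frac12A^{k-r}\psi(A)e$. By Lemma \ref{two}, $X$ and $Q^TX$ remain
integral. Now $X$ is $W$ times an upper triangular matrix whose diagonal
consists of $r$ entries $1$, then $\lfloor n/2\rfloor-1$ entries $\frac12$,
then $q$. So $\det X=qD$, and (\ref{cramer}) shows that $q^2D$ is an
integer for every entry $q$. Summing over a row of $Q$ gives
$D\in\mathbb{Z}$, and then $\ell^2\mid D$ as before.
\end{proof}

This yields the criterion conjectured in \cite{W13} and proved in
\cite{W17}.

\begin{corollary}[Wang \cite{W17}]\label{dgs}
If $2^{-\lfloor n/2\rfloor}\det W$ is odd and square-free, then every
$Q\in\mathcal{Q}_G$ has level $1$, and $G$ is DGS.
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. For $n\geq2$ the integer $D$ is square-free, so
$\ell=1$ by Theorem \ref{all}. Now apply Theorem \ref{wx}.
\end{proof}

\section{Concluding remarks and open problems}

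The square in Wang's criterion has a direct explanation. An entry $q$ of
$Q$ occurs twice in (\ref{cramer}), once in $\det X=q\det W$ and once in
$Q^T$. To our knowledge, Theorems \ref{main}, \ref{snf} and \ref{all} have
not appeared before without a condition on the rank of $W$ modulo the
primes concerned.

The examples in Section 3 attain the bound $\ell^2\mid\det W$ at the prime
$3$. We do not know whether Theorem \ref{all} is sharp at the prime $2$.

\medskip
\noindent\textbf{Problem.} \textit{Does $\ell^2$ always divide
$2^{-\lfloor n/2\rfloor}\det W$?}

\begin{thebibliography}{99}

\bibitem{DH} E. R. van Dam and W. H. Haemers, Which graphs are determined
by their spectrum?, \textit{Linear Algebra Appl.} 373 (2003) 241--272.

\bibitem{GWW} S. Guo, W. Wang and W. Wang, Primary decomposition theorem
and generalized spectral characterization of graphs, arXiv:2504.12932.

\bibitem{JN} C. R. Johnson and M. Newman, A note on cospectral graphs,
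\textit{J. Combin. Theory Ser. B} 28 (1980) 96--103.

\bibitem{QWZ} L. Qiu, W. Wang and H. Zhang, Smith normal form and the
generalized spectral characterization of graphs, \textit{Discrete Math.}
346 (2023) 113177. Preprint version by L. Qiu, W. Wang, W. Wang and
H. Zhang, arXiv:2108.00592.

\bibitem{VW} A. Van Werde, A sufficient condition for generalized spectral
characterization of graphs with loops, arXiv:2511.19625.

\bibitem{W13} W. Wang, Generalized spectral characterization of graphs
revisited, \textit{Electron. J. Combin.} 20(4) (2013) \#P4;
arXiv:1309.6090.

\bibitem{W17} W. Wang, A simple arithmetic criterion for graphs being
determined by their generalized spectra, \textit{J. Combin. Theory Ser. B}
122 (2017) 438--451.

\bibitem{WLW} W. Wang, J. Luo and L. Wang, On the levels of rational
regular orthogonal matrices for generalized cospectral graphs,
arXiv:2602.14213.

\bibitem{WWZ} W. Wang, W. Wang and F. Zhu, An improved condition for a
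graph to be determined by its generalized spectrum, arXiv:2110.09404.

\bibitem{WX} W. Wang and C.-X. Xu, A sufficient condition for a family of
graphs being determined by their generalized spectra, \textit{European J.
Combin.} 27 (2006) 826--840.

\bibitem{X} Z. Xiang, Almost all graphs are determined by their generalized
spectrum, arXiv:2610.11047.

\end{thebibliography}

\end{document}
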